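\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries\arabic*}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\OO{\mathbb{O}}\def\KK{\mathbb{K}}
\def\cf{\mathcal{F}}\def\eps{\varepsilon}\def\lam{\lambda}\def\pt{\partial}
\def\qed{ Q.E.D.}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The octonionic Calabi-Yau problem on manifolds with holonomy in $Spin(9)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker and Gordon solved the octonionic Monge-Amp\`ere equation on compact flat manifolds with a parallel $Spin(9)$-structure. We remove the flatness assumption and determine all compact manifolds with such a structure on which the equation is solvable for arbitrary smooth data. They are the flat ones and the Cayley projective plane. On every compact Cayley hyperbolic manifold there is a smooth positive right hand side for which no $C^2$-solution exists. The quaternionic equation behaves in the same way: it is always solvable on compact quaternionic K\"ahler manifolds of non-negative scalar curvature, and this fails on every compact quaternionic hyperbolic manifold of dimension at least 8.
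\end{abstract}

\tableofcontents

\section{Introduction.}
\begin{paragraphlist}
\item Yau's solution \cite{yau} of the complex Monge-Amp\`ere (MA) equation on a compact K\"ahler manifold needs no assumption on curvature. The same is true of its Hermitian version, due to Tosatti and Weinkove \cite{TW}, and of the real MA equation on a compact Riemannian manifold, solved by Delano\"e \cite{delanoe}. Sz\'ekelyhidi \cite{sz} obtained a priori estimates, again for arbitrary curvature, for a large class of concave equations in the eigenvalues of the real or complex Hessian.

\item Less is known over the other two normed division algebras. The quaternionic Calabi problem was posed by Alesker and Verbitsky \cite{AV}. It was solved on flat hyperk\"ahler manifolds by Alesker \cite{alesker-flat}, on all compact hyperk\"ahler manifolds by Dinew and Sroka \cite{DS}, and on locally conformally hyperk\"ahler ones by Gentili and Vezzoni \cite{GV2}.

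The MA operator on the octonionic plane $\OO^2$ was defined by Alesker \cite{alesker-oct}. Alesker and Gordon \cite{AG} proved a Calabi-Yau theorem for it on compact $Spin(9)$-affine manifolds, that is, on flat Riemannian manifolds with a parallel $Spin(9)$-structure. These are finite quotients of tori. Later work on this operator, by Wang \cite{wang} and by Ma, Wu, and Zhu \cite{MWZ}, also concerns flat spaces.

\item In the approach of Harvey and Lawson \cite{HL1}, an operator invariant under a group of orthogonal transformations is transferred, by means of the Riemannian Hessian, to any manifold with this structure group. They recently raised the question of existence of solutions of the resulting Calabi-Yau type equations on compact manifolds; see the introduction to \cite{HL2}. Delloque \cite{delloque} proved an existence theorem for concave equations which are, in a precise sense, close to depending only on the eigenvalues of the real Hessian.

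\item This paper answers the existence question for the octonionic MA operator on all compact Riemannian manifolds $(M^{16},g)$ with a parallel $Spin(9)$-structure. Such a manifold is flat, or is the Cayley projective plane $\OO P^2$, or is a quotient of the Cayley hyperbolic plane $\OO H^2$ \cite{alekseevskii}, \cite{BG}. The equation is
\begin{equation}\label{E:intro}
\det(G_0+\Hess\phi)=Ae^f\det G_0 .
\end{equation}
Here $\Hess\phi$ is the octonionic Hermitian part of the Riemannian Hessian, $G_0$ is a positive octonionic Hermitian form, and the unknowns are a function $\phi$ and a constant $A>0$.

Our main result, Theorem \ref{T:main}, is that \emph{(\ref{E:intro}) is solvable for all smooth $G_0$ and $f$ if and only if $M$ is flat or is $\OO P^2$.} On every compact quotient of $\OO H^2$ solvability fails already for $G_0=g$.

The proofs work over the quaternions as well. The equation is always solvable on compact quaternionic K\"ahler manifolds of non-negative scalar curvature (Theorem \ref{T:existence}), and is not always solvable on any compact quaternionic hyperbolic manifold (Theorem \ref{T:nonexistence}). Thus over $\HH$ and $\OO$, unlike over $\RR$ and $\CC$, the Calabi-Yau theorem depends on the sign of the curvature. In particular the existence question of Harvey and Lawson has a negative answer even for a parallel determinant on an irreducible locally symmetric space.

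\item The existence theorem is the shorter part. The zero order estimate follows B{\l}ocki \cite{blocki} and Sz\'ekelyhidi \cite{sz}. The second order estimate uses the fact that the Lichnerowicz Laplacian commutes with $\Hess$; for hyperk\"ahler manifolds compare the simplification of \cite{DS} in \cite{GV1}.

The non-existence theorem starts from arithmeticity of the fundamental group, which provides a compact immersed totally geodesic octonionic (or quaternionic) line $N$. Let $r$ be the distance to $N$. Because the curvature is negative and lines have real dimension greater than 2, there are plurisubharmonic functions $a(x)\sqrt r$ whose coefficient $a$ vanishes on an open subset of $N$. Their shape is borrowed from Pogorelov's local singular solutions \cite{pogorelov}. Pogorelov's singularities are forced by boundary data, which are not available on a compact manifold. We show instead that if a solution exceeds such a barrier at one small distance from $N$, then it does so at arbitrarily small distances. The right hand side is then constructed with the help of Savin's small perturbation theorem \cite{savin}.

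\item We work with the Levi-Civita connection throughout. The conjecture of \cite{AV} for general hypercomplex manifolds, and that of \cite{AG} for $GL_2(\OO)$-affine manifolds, involve connections which need not preserve a metric. They are not decided here.
\end{paragraphlist}

\section{Linear algebra.}
\begin{paragraphlist}
\item Throughout the paper we are in one of two cases:
$$\KK=\OO,\ d=8,\ n=2,\ \mathsf H=Spin(9);\qquad \KK=\HH,\ d=4,\ n\geq 2,\ \mathsf H=Sp(n)Sp(1).$$
By a \emph{line} in $\KK^n=\RR^{dn}$ we mean a $\KK$-line. Each vector $v\neq0$ lies in a unique line $L_v$, and the orthogonal complement of a line is a union of lines. The group $\mathsf H$ acts transitively on the ordered orthogonal decompositions of $\KK^n$ into lines.

We identify real quadratic forms with self-adjoint operators. We write $P_E$ for the orthogonal projection onto a subspace $E$, $\Tr$ for the real trace, and $\tr=\frac1d\Tr$.

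\item A quadratic form is \emph{Hermitian} if its restriction to every line is a multiple of the Euclidean form. We use two facts, which are standard over $\HH$ and are proved over $\OO$ in \cite{AG}, Sections 6 and 7.

First, the Hermitian forms are exactly the forms $G=\sum_{i=1}^n\lam_iP_{L_i}$ with $L_1,\dots,L_n$ pairwise orthogonal lines. We put $\det G=\lam_1\cdots\lam_n$.

Second, for any quadratic form $S$ the formula
$$\theta(S)(v)=|v|^2\,\tr(S|_{L_v})$$
defines a Hermitian form. The map $\theta$ is $\mathsf H$-equivariant and monotone, preserves the trace, and fixes Hermitian forms.

\begin{lemma}\label{L:theta}
(i) If $S=P_LSP_L$ for a line $L$, then $\theta(S)=(\tr S)P_L$.

(ii) If $S\geq0$, then its real determinant is at most $(\det\theta(S))^d$.
\end{lemma}
{\bf Proof.} (i) By linearity we may assume $S\geq 0$. Then $\theta(S)$ is non-negative, vanishes on $L^\perp$, and equals $(\tr S)|v|^2$ on $L$.

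(ii) Write $\theta(S)=\sum\lam_iP_{L_i}$ and choose orthonormal bases of the $L_i$. The determinant of $S$ is at most the product of its diagonal entries. The $d$ entries belonging to $L_i$ have mean $\lam_i$, so their product is at most $\lam_i^d$.\qed

\item We need a uniformly elliptic substitute for the determinant. For $0<\eps<1$ and Hermitian $G$ put
$$\cf_\eps(G)=\min\Big\{\tfrac1n\tr(BG):\ B\mbox{ Hermitian},\ \det B=1,\ \eps\leq B\leq\eps^{-1}\Big\}.$$

\begin{lemma}\label{L:F}
(i) $\cf_\eps$ is concave and depends only on the eigenvalues of $G$. The function $S\mapsto\cf_\eps(\theta(S))$ is uniformly elliptic.

(ii) If $G>0$ then $\cf_\eps(G)\geq(\det G)^{1/n}$, with equality if $\eps\lam_{\max}\leq\lam_{\min}$.

(iii) If $\lam_{\min}\leq-1$ and $\lam_{\max}\leq C$, then $\cf_\eps(G)<0$ for all $\eps\leq\eps_0(C)$.
\end{lemma}
{\bf Proof.} Part (i) is clear. Part (ii) is the arithmetic-geometric mean inequality for the real matrix $B^{1/2}GB^{1/2}$, with equality at $B=(\det G)^{1/n}G^{-1}$. For (iii) take $B=t^{n-1}$ on the line of $\lam_{\min}$ and $B=t^{-1}$ on its complement, with $t$ large.\qed
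\end{paragraphlist}

\section{Manifolds with a parallel $\KK$-structure.}
\begin{paragraphlist}
\item Let $(M^{dn},g)$ be a compact connected Riemannian manifold with an $\mathsf H$-structure which is parallel for the Levi-Civita connection $\nabla$. We call it a \emph{$\KK$-manifold}. Lines, $\theta$, $\det$, and $\cf_\eps$ are defined in each tangent space. We set
$$\Hess u=\theta(\nabla^2u).$$
On $\OO^2$ this is $\frac18$ times the octonionic Hessian of \cite{AG}.

The curvature tensor of a $\KK$-manifold has the form $\kappa R_0+W$. Here $\kappa$ is a constant, and $R_0$ is the curvature tensor of $\KK P^n$, normalized so that the Jacobi operator of a unit vector $v$ equals $4$ on $L_v\cap v^\perp$ and $1$ on $L_v^\perp$. For $\KK=\OO$ one has $W=0$ \cite{alekseevskii}, \cite{BG}. For $\KK=\HH$ the tensor $W$ is an algebraic curvature tensor with values in $\mathfrak{sp}(n)$ (\cite{besse}, Chapter 14). In both cases $M$ is Einstein, and $\kappa$ has the sign of the scalar curvature. We call $M$ \emph{hyperbolic} if $W=0$ and $\kappa<0$.

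\begin{lemma}\label{L:curv}
If $(e_a)$ and $(e'_b)$ are orthonormal bases of two orthogonal lines, then the sectional curvatures satisfy $\sum_{a,b}\sec(e_a,e'_b)=d^2\kappa$.
\end{lemma}
{\bf Proof.} We must check that $W$ contributes nothing. Put $\sigma(X,Y)=W(X,Y,Y,X)$. Since $W$ is of K\"ahler type for $I$, the Bianchi identity gives
$$\sigma(X,Y)+\sigma(X,IY)=W(X,IX,IY,Y).$$
The right hand side changes sign when $Y$ is replaced by $JY$, because $W(X,IX)$ commutes with $J$. So the sum of $\sigma(X,\cdot)$ over $Y,IY,JY,IJY$ is zero.\qed

\item Let $q$ be the curvature term of the Lichnerowicz Laplacian on quadratic forms,
$$q(S)_{ij}=Ric_{ik}S_{kj}+S_{ik}Ric_{kj}-2R_{ikjl}S_{kl},\qquad R_{ijij}=\sec(e_i,e_j).$$
Let $\Delta=\nabla^k\nabla_k$. On an Einstein manifold $\nabla^2\Delta u=(\Delta-q)\nabla^2u$. The operator $q$ is a quadratic expression in the action of the holonomy algebra (\cite{besse}, Chapter 1, Section I), so it commutes with $\theta$. As $\theta$ is parallel, we obtain
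\begin{equation}\label{E:commute}
\Hess(\Delta u)=(\Delta-q)\Hess u .
\end{equation}
If $S$ and $B$ are diagonal in an orthonormal basis, then
$$\Tr(q(S)B)=\sum_{i,j}\sec(e_i,e_j)(S_{ii}-S_{jj})(B_{ii}-B_{jj}).$$
Hence, by Lemma \ref{L:curv}, for a positive Hermitian form $G$
\begin{equation}\label{E:q}
-\tr(G^{-1}q(G))=d\kappa\sum_{i,j=1}^n\frac{(\lam_i-\lam_j)^2}{\lam_i\lam_j}.
\end{equation}
\end{paragraphlist}

\section{The Monge-Amp\`ere equation and the main results.}
\begin{paragraphlist}
\item Let $G_0$ be a smooth field of positive Hermitian forms on a $\KK$-manifold $M$, and let $f\in C^\infty(M)$. No closedness condition is imposed on $G_0$. We look for $\phi\in C^2(M)$ and a constant $A>0$ such that
\begin{equation}\label{E:MA}
\det G=Ae^f\det G_0,\qquad G:=G_0+\Hess\phi .
\end{equation}
The form $G$ is positive at a minimum point of $\phi$ and is nowhere degenerate. Hence $G>0$ on $M$.

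\begin{theorem}\label{T:existence}
Let $M$ be a $\KK$-manifold of non-negative scalar curvature. For all $G_0$ and $f$ the equation (\ref{E:MA}) has a solution with $\phi\in C^\infty(M)$. The constant $A$ is unique, and $\phi$ is unique up to an additive constant.
\end{theorem}

\begin{theorem}\label{T:nonexistence}
Let $M$ be any hyperbolic $\KK$-manifold. There exists $f\in C^\infty(M)$ such that the equation $\det(g+\Hess\phi)=Ae^f$ has no solution $\phi\in C^2(M)$, for any constant $A>0$.
\end{theorem}

\item For $\KK=\OO$ these two theorems cover all cases. This gives the main result.

\begin{theorem}\label{T:main}
For a compact connected Riemannian manifold $M^{16}$ with a parallel $Spin(9)$-structure the following are equivalent.

(i) The equation (\ref{E:MA}) has a smooth solution for all $G_0$ and $f$.

(ii) It has a $C^2$-solution for $G_0=g$ and all $f\in C^\infty(M)$.

(iii) $M$ is flat or is the Cayley projective plane.
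\end{theorem}
\end{paragraphlist}

\section{Uniqueness and stability of solutions.}
For a solution of (\ref{E:MA}) put $\Delta'u=\tr(G^{-1}\Hess u)$. This operator is elliptic and has no zero order term.

\begin{lemma}\label{L:unique}
Let $u_1,u_2\in C^2(M)$ and $G_i=G_0+\Hess u_i$. If $\cf_\eps(G_1)=c\,\cf_\eps(G_2)$ on $M$, where $c$ is a constant and $\cf_\eps(G_2)>0$, then $c=1$ and $u_1-u_2$ is constant.
\end{lemma}
{\bf Proof.} Comparison at the maximum and the minimum of $u_1-u_2$ gives $c=1$. At each point let $B$ attain the minimum in the definition of $\cf_\eps(G_2)$. Then $\tr(B\Hess(u_1-u_2))\geq0$, and the strong maximum principle applies.\qed

\medskip
By Lemma \ref{L:F}(ii), applied with small $\eps$, this proves the uniqueness in Theorem \ref{T:existence}.

\begin{lemma}\label{L:open}
Let $(\phi,A)$ solve (\ref{E:MA}) with $\phi\in C^{2,\alpha}$. For $f'$ close to $f$ in $C^\alpha$ there is a solution $(\phi',A')$, which tends to $(\phi,A)$ in $C^{2,\alpha}\times\RR$ as $f'\to f$.
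\end{lemma}
{\bf Proof.} The differential of $(\phi,\log A)\mapsto\log\det G-\log A$ is $(u,a)\mapsto\Delta'u-a$. As a map $(C^{2,\alpha}/\RR)\times\RR\to C^\alpha$ it has index zero, and it is injective by the maximum principle. Apply the inverse function theorem.\qed

\section{Zero order estimate.}
\begin{proposition}\label{P:C0}
If $\phi$ solves (\ref{E:MA}) and $\max\phi=0$, then $|\log A|+\|\phi\|_{C^0}\leq C$, where $C$ depends only on $M$, $G_0$, and $\|f\|_{C^0}$.
\end{proposition}
{\bf Proof.} Evaluating the equation at the extrema of $\phi$ gives $|\log A|\leq\|f\|_{C^0}$. Since $G>0$ we have $\Delta\phi\geq-C$, and Green's formula gives $\|\phi\|_{L^1}\leq C$.

Take a unit coordinate ball centered at a minimum point of $\phi$, with uniformly controlled coordinates, and put $v=\phi+\sigma|x|^2$ with $\sigma>0$ small. Let $E$ be the set of points at which $v$ has a supporting plane from below of slope less than $\sigma/2$. Every such slope occurs, so
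$$\int_E\det\nolimits_\RR D^2v\geq c\,\sigma^{dn}.$$
On $E$ we have $D^2v\geq0$, $|D\phi|\leq3\sigma$, and $\phi\leq\min\phi+\sigma$. Therefore $\theta(D^2v)\leq\Hess\phi+C\sigma g\leq G$ on $E$, once $\sigma$ is fixed small enough in terms of $M$ and $G_0$. By Lemma \ref{L:theta}(ii) the integrand is bounded. Hence the volume of $E$ is bounded below, and the $L^1$-bound gives a bound on $\min\phi$.\qed

\section{Second order estimate.}
\begin{proposition}\label{P:C2}
Assume $\kappa\geq0$. A smooth solution of (\ref{E:MA}) satisfies $C^{-1}g\leq G\leq Cg$, where $C$ depends only on $M$, $G_0$, and $\|f\|_{C^2}$.
\end{proposition}
{\bf Proof.} By concavity of $\log\det$ we have $\tr(G^{-1}\Delta G)\geq\Delta\log\det G\geq-C$. By (\ref{E:commute}),
$$\Delta'(\Delta\phi)=\tr(G^{-1}\Delta G)-\tr(G^{-1}q(G))-\tr\big(G^{-1}(\Delta-q)G_0\big).$$
The middle term, taken with its sign, is non-negative by (\ref{E:q}). So $\Delta'(\Delta\phi)\geq-C-C\tr G^{-1}$.

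On the other hand $\Delta'\phi=n-\tr(G^{-1}G_0)$. Hence for a large constant $b$
$$\Delta'(\Delta\phi-b\phi)\geq\tr G^{-1}-C .$$
At a maximum point of $\Delta\phi-b\phi$ this bounds $\tr G^{-1}$. As $\det G$ is bounded, it also bounds $\tr G$, and so $\Delta\phi$, at that point. By Proposition \ref{P:C0}, $\Delta\phi\leq C$ everywhere. Thus $G\leq Cg$, and the equation gives the lower bound.\qed

\section{$C^{2,\alpha}$-estimate and proof of Theorem \ref{T:existence}.}
\begin{proposition}\label{P:EK}
Let $M$ be any $\KK$-manifold. Every $C^2$-solution of (\ref{E:MA}) is smooth. If $|\phi|\leq C$ and $C^{-1}g\leq G\leq Cg$, then each $C^k$-norm of $\phi$ is bounded in terms of $C$, $k$, and the data.
\end{proposition}
{\bf Proof.} The function $\Delta\phi$ is bounded, so $\phi$ is bounded in $C^{1,1/2}$. For $\eps=C^{-2}/2$ the equation reads $\cf_\eps(G)=(Ae^f\det G_0)^{1/n}$. In local coordinates we regard the first order terms as given H\"older functions. We then have a concave uniformly elliptic equation for $D^2\phi$ with H\"older dependence on the point. The Evans-Krylov theorem and Caffarelli's perturbation theorem (\cite{CC}, Theorems 6.6 and 8.1) give a $C^{2,\alpha}$-bound. The Schauder estimates give the rest.\qed

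\medskip
{\bf Proof of Theorem \ref{T:existence}.} Consider the set of $t\in[0,1]$ for which (\ref{E:MA}) is solvable with $tf$ in place of $f$. It contains $0$. It is open by Lemma \ref{L:open} and closed by Propositions \ref{P:C0}, \ref{P:C2}, and \ref{P:EK}.\qed

\section{Closed lines in hyperbolic manifolds.}
\begin{paragraphlist}
\item From now on $M$ is hyperbolic. Rescaling $g$ and $\phi$ by the same factor does not change the equation, so we assume $\kappa=-1$. Thus $M=\Gamma\backslash\KK H^n$ for a torsion free cocompact lattice $\Gamma$. We write
$$G_u=g+\Hess u .$$
A \emph{line} in $\KK H^n$ is a complete totally geodesic submanifold whose tangent spaces are lines. Two distinct lines have at most one common point.

\begin{proposition}\label{P:line}
There is a line $\tilde N\subset\KK H^n$ whose stabilizer $\Lambda$ in $\Gamma$ acts on it cocompactly.
\end{proposition}
{\bf Proof.} This is a standard consequence of arithmeticity; for $\KK=\OO$ compare \cite{schwermer}. By Corlette \cite{corlette} and Gromov-Schoen \cite{GS}, $\Gamma$ is arithmetic. So it is commensurable with the group of integral points of a simple group $\mathbf G$ over a totally real field $k$. This group is of type $Sp(n,1)$ or $F_{4(-20)}$ at one real place and is compact at the others. It is $k$-anisotropic because $\Gamma$ is cocompact.

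For $\KK=\HH$ the group $\mathbf G$ is, up to isogeny, the unitary group of a Hermitian form over a quaternion algebra (\cite{PR}, Section 2.3). Diagonalize the form and choose two basis vectors which have opposite signs at the distinguished place. The unitary group of their span is a $k$-subgroup with real points $Sp(1,1)$.

For $\KK=\OO$ the group $\mathbf G$ is the automorphism group of an Albert algebra over $k$. Over a number field such an algebra is reduced, so it is an algebra of $3\times3$ matrices which are Hermitian with respect to a diagonal form (\cite{SV}, Chapter 5). This form is indefinite at the distinguished place. Hence the stabilizer of one of the diagonal idempotents is a $k$-subgroup with real points $Spin(8,1)$.

In both cases we have an anisotropic semisimple $k$-subgroup whose real points act transitively on a line. Its integral points are cocompact in its real points (\cite{PR}, Theorem 4.12).\qed

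\item Put $N=\Lambda\backslash\tilde N$ and $\hat M=\Lambda\backslash\KK H^n$. Let $p\colon\hat M\to M$ be the covering map. Then $N$ is a compact $d$-dimensional submanifold of $\hat M$. The translates of $\tilde N$ form a locally finite family, and two of them meet in at most one point. So $p|_N$ has only finitely many multiple points. Fix a non-empty finite set $\Sigma\subset N$ containing them.

Let $\pi\colon\hat M\to N$ be the nearest point projection and $r$ the distance to $N$. Functions on $N$ are regarded as functions on $\hat M$ by means of $\pi$. For such a function $h$, the symbols $\Delta_Nh$ and $|dh|$ refer to the metric of $N$.

The fibers of $\pi$ are totally geodesic. Let $V$ be their tangent bundle and $H=V^\perp$, which is a field of lines. The Jacobi equation along normal geodesics gives $|d\pi(X)|=|X|/\cosh r$ for $X\in H$. It also shows that $\nabla^2r$ equals $\tanh r$ on $H$, and has the eigenvalues $\coth r$ and $2\coth2r$ on $V\cap\ker dr$. Therefore
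\begin{equation}\label{E:r}
\nabla^2r\geq\tanh r\,P_H+\frac1r(P_V-dr^2).
\end{equation}
By Lemma \ref{L:theta}(i) we have $\theta(dr^2)\leq\frac1dP_V$. Since $d\geq4$, it follows that
\begin{equation}\label{E:powers}
\nabla^2(r^2)\geq2P_V,\qquad\Hess(-1/r)>0\ \mbox{ for }r>0 .
\end{equation}

\begin{lemma}\label{L:base}
There is a constant $C_0$ with the following property. For any $C^2$-function $h$ on an open subset of $N$, at any point with $r\leq1$, and for any $a>0$,
$$\Hess h\geq\Big(\frac{\Delta_Nh}{d\cosh^2r}-a|dh|^2\Big)P_H-\frac{C_0r^2}{a}P_V .$$
\end{lemma}
{\bf Proof.} We have $\nabla^2(h\circ\pi)=\pi^*\nabla^2h+dh\circ\nabla d\pi$. By Lemma \ref{L:theta}(i), $\theta$ maps the first term to $(d\cosh^2r)^{-1}\Delta_Nh\,P_H$.

The tensor $\nabla d\pi$ vanishes on $V\times V$, since the fibers are totally geodesic. It vanishes on $H\times H$ as well. Indeed $\pi$ is a Riemannian submersion for the metric $g/\cosh^2r$, and on $H\times H$ the two Levi-Civita connections differ by a multiple of the vertical vector $\nabla r$.

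The mixed part of $\nabla d\pi$ vanishes along $N$, because the reflection in $\tilde N$ is an isometry preserving $\pi$. Hence the second term, evaluated on $X+Y\in H\oplus V$, is at most $Cr|dh||X||Y|$ in absolute value. Apply the Cauchy-Schwarz inequality and then $\theta$.\qed

\item Let $S(x,t)$ be the sphere $\{\pi=x,\ r=t\}$. A function is \emph{radial} if it is constant on these spheres; we then write it as $u(x,r)$. For $\KK=\OO$ the radial functions are not the invariants of a group of isometries. The next lemma serves as a substitute.

\begin{lemma}\label{L:radial}
If a radial function $u$ is twice differentiable at $(x,t)$, where $t>0$, then the eigenvalues of $G_u$ are constant on $S(x,t)$.
\end{lemma}
{\bf Proof.} We work in $\KK H^n$. Consider the isometries which preserve $\tilde N$ and fix the point $x$ and the two covectors $d_xu(x,t)$ and $d_x\pt_ru(x,t)$. They act transitively on $S(x,t)$. For $\KK=\HH$ the subgroup $Sp(n-1)$ already does so. For $\KK=\OO$ the stabilizer of $x$ and $\tilde N$ is $Spin(8)$, acting on the tangent and normal spaces of $\tilde N$ by the two half-spin representations. By triality, the subgroup fixing two tangent vectors contains $Spin(6)\simeq SU(4)$, which acts on the normal space as on $\CC^4$.

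If $\sigma$ is such an isometry, then $u\circ\sigma-u$ is radial, and its 2-jet at $(x,t)$ is a traceless quadratic form on $T_xN$. By Lemma \ref{L:theta}(i), $\Hess(u\circ\sigma)=\Hess u$ on $S(x,t)$.\qed

\begin{lemma}\label{L:monotone}
Let $u$ be radial and $C^2$, with $G_u>0$ on the ball $\{\pi=x,\ r\leq t\}$. Then $u(x,t)\geq u(x,0)-t^2$.
\end{lemma}
{\bf Proof.} The trace of $\nabla^2u$ over $V$ exceeds $-\dim V$. By (\ref{E:powers}), $u+r^2$ is subharmonic on this totally geodesic ball, and it is constant on the boundary.\qed
\end{paragraphlist}

\section{Barriers.}
\begin{paragraphlist}
\item Taking a negative multiple of the sum of the Green functions with poles in $\Sigma$, we get a smooth function $s$ on $N\setminus\Sigma$ such that
$$\Delta_Ns=-d,\qquad s\to-\infty\ \mbox{ and }\ |ds|\to\infty\ \mbox{ at }\Sigma .$$
We put $s=-\infty$ on $\Sigma$. After adding a constant we may assume that
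\begin{equation}\label{E:s}
s\geq2d+2\quad\mbox{on the compact set }\{|ds|\leq d\}.
\end{equation}
Let $D=\{s>0\}\subset N$. Fix a smooth convex function $\xi\colon\RR\to\RR$ with $\xi(t)=0$ for $t\leq0$ and $\xi(t)=t-1$ for $t\geq2$. Put
$$\chi=\xi(s)^4,\qquad\chi_c=(s-c)_+^4\quad(1\leq c\leq2).$$
These functions vanish outside $D$. The function $\chi$ is smooth, the $\chi_c$ are $C^3$, and $\chi\geq\chi_1$.

The next lemma is the main use of negative curvature.

\begin{lemma}\label{L:barrier}
There is $r_0>0$ such that $\Hess(h\sqrt r)\geq0$ on $\{0<r\leq r_0\}$, for $h=\chi$ and for $h=\chi_c$, $1\leq c\leq2$.
\end{lemma}
{\bf Proof.} Where $h=0$ the 2-jet of $h\sqrt r$ vanishes. Where $h>0$ we use (\ref{E:r}) and the inequality
$$r^{-1/2}\,dh\cdot dr\geq-\tfrac12r^{1/2}\frac{dh^2}{h}-\tfrac12hr^{-3/2}dr^2 .$$
They give
$$\nabla^2(h\sqrt r)\geq\sqrt r\Big(\nabla^2h-\frac{dh^2}{2h}\Big)+\frac{h\tanh r}{2\sqrt r}P_H+\frac{h}{2r^{3/2}}\Big(P_V-\frac52dr^2\Big).$$
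Now apply $\theta$, Lemma \ref{L:theta}(i), and Lemma \ref{L:base} with $a=(8d\,h\cosh^2r)^{-1}$. The coefficient of $P_V$ is at least $h(\frac3{16}r^{-3/2}-Cr^{5/2})$, which is positive for small $r$. Since $d\geq4$ and $\sinh r\cosh r\geq r$, the coefficient of $P_H$ is at least
$$\frac{\sqrt r}{d\cosh^2r}\Big(\Delta_Nh-\frac58\frac{|dh|^2}{h}+2h\Big).$$

Write $h=X^4$ with $X=\zeta(s)$, where $\zeta=\xi$ or $\zeta(t)=(t-c)_+$. The function $\zeta$ is convex, $0\leq\zeta'\leq1$, and $\zeta(t)\geq t-2$. The last bracket equals $2X^2$ times
$$|dX|^2+2X\Delta_NX+X^2\geq\zeta'^2|ds|^2-2d\,\zeta'X+X^2 .$$
If $|ds|\geq d$, the right hand side is at least $(d\,\zeta'-X)^2$. Otherwise $X\geq2d$ by (\ref{E:s}), and it is again non-negative.\qed

\item We now build a singular subsolution. Put $u_0=\xi(s+2)$. This is a smooth non-negative function on $N$, and
$$\Delta_Nu_0\geq-d\ \mbox{ on }N,\qquad\Delta_Nu_0=-d\ \mbox{ on }D,\qquad u_0=0\ \mbox{ on }\{s\leq-2\}.$$
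Let $k\geq0$ be a smooth function on $N$ which vanishes on $\{s\leq-4\}$ and equals a constant $K$ on $\{s\geq-3\}$. For $0<\delta<1$ define
$$w=w_\delta=(1-\delta)u_0+\chi\sqrt r+kr^2 .$$
This radial function is continuous, and is smooth outside $\bar D\subset N$.

\begin{lemma}\label{L:w}
One can choose $K$ and decrease $r_0$, independently of $\delta$, so that on $\{0<r\leq r_0\}$
$$G_w\geq\tfrac12(\tanh^2r+\delta)P_H+P_V\ \mbox{ if }s\geq-3,\qquad G_w\geq\tfrac12g\ \mbox{ if }s\leq-2 .$$
\end{lemma}
{\bf Proof.} We assume from now on that $\cosh^2r_0\leq4/3$. On $\{s\geq-3\}$ apply Lemma \ref{L:base} to $(1-\delta)u_0$ with $a=\tanh^2r/(2+2\max|du_0|^2)$. This gives
$$G_{(1-\delta)u_0}\geq\Big(\tfrac12\tanh^2r+\frac{\delta}{\cosh^2r}\Big)P_H+(1-C)P_V .$$
Take $K=C/2$ and use (\ref{E:powers}) and Lemma \ref{L:barrier}. On $\{s\leq-2\}$ we have $w=kr^2$, and $\nabla^2w=k\nabla^2(r^2)+O(r)$.\qed

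\begin{lemma}\label{L:extend}
There is $r_1\in(0,r_0/2)$, independent of $\delta$, and there is a continuous function $\tilde w$ on $M$, such that $\tilde w\circ p=w$ on $\{r\leq2r_1\}$. Outside $p(\bar D)$ the function $\tilde w$ is smooth and $G_{\tilde w}>0$. Moreover $p$ is injective on $\{s\geq-6,\ r\leq2r_1\}$.
\end{lemma}
{\bf Proof.} The set $\{s\geq-6\}\subset N$ is compact and contains no multiple point. Hence we can decrease $r_0$ so that no point of $\{s\geq-6,\ r\leq r_0\}$ has the same image as another point of $\{r\leq r_0\}$. Since $w=0$ for $s\leq-4$, the function $w$ descends to the open set $p(\{r<r_0\})$.

Let $\beta\geq0$ be a smooth function which equals $1$ near $0$ and vanishes on $[r_0/2,\infty)$. For $y\in M$ put
$$\tau(y)=-\sum_{p(z)=y}\frac{\beta(r(z))}{r(z)}.$$
The number of non-zero terms is bounded. The function $\tau$ tends to $-\infty$ along $p(N)$, and elsewhere $\Hess\tau\geq-Cg$ by (\ref{E:powers}). Put $v=L+\tau/(2C)$, where the constant $L$ exceeds $w+1$ on $\{r\leq r_0\}$ for all $\delta$. Then $G_v>0$ outside $p(N)$.

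Define $\tilde w$ as a regularized maximum of $w$ and $v$ on $p(\{r<r_0\})$, equal to $\max(w,v)$ where $|w-v|\geq1$, and as $v$ elsewhere. Its Riemannian Hessian dominates a convex combination of those of $w$ and $v$, so $G_{\tilde w}>0$. Finally $\tilde w=w$ near $p(N)$.\qed
\end{paragraphlist}

\section{An obstruction to smoothness.}
For a radial function $u$ write $\bar u(x)=u(x,0)$. Consider the following condition on the growth of $u$ at distance $R$ from $N$:
\begin{equation}\tag{$*_{R,c}$}
u(x,R)\geq\bar u(x)+\chi_c(x)\sqrt R-R^2\quad\mbox{for all }x\in\bar D .
\end{equation}

\begin{proposition}\label{P:obstruction}
For every $B>0$ there is $R_*>0$ with the following property. Let $R\leq R_*$, and let $u$ be a radial $C^2$-function on a neighborhood of $\{s\geq0,\ r\leq R\}$. Assume that $G_u>0$, $\det G_u\leq1$, and $|\bar u|\leq B$ on this set. Then $(*_{R,3/2})$ does not hold.
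\end{proposition}
{\bf Proof.} Constants in this proof may depend on $B$, but not on $u$ or $R$.

\underline{Step 1.} Assume $(*_{R,c})$ for some $c\in[1,2]$. We construct a lower barrier for $u$. Put $\mu=R^{2/3}$, which we assume is less than $e^{-B}$, and
$$h=\bar u+\mu(e^{-\bar u}-e^{B}).$$
Then $\bar u-\mu e^B\leq h\leq\bar u$ and $|dh|\leq|d\bar u|$. Since $N$ is a totally geodesic line and $G_u>0$, we have $\Delta_N\bar u>-d$. Hence
$$1+\frac{\Delta_Nh}{d}\geq\mu e^{-\bar u}\Big(1+\frac{|d\bar u|^2}{d}\Big)\geq m(1+|dh|^2),\qquad m:=\frac{\mu e^{-B}}{d}.$$
The term $|dh|^2$ is what allows us to work without a bound on the gradient of $u$. Lemma \ref{L:base} with $a=m/2$ gives
$$G_h\geq\frac m2P_H+\Big(1-\frac{2C_0r^2}{m}\Big)P_V\geq\frac m2P_H$$
for $r\leq R$ and $R$ small. Define
$$b=h+\chi_c\sqrt r+\frac{r^2-R^2}{R}-R^2 .$$
By Lemma \ref{L:barrier} and (\ref{E:powers}), on $\{s>0,\ 0<r<R\}$ we have $G_b\geq\frac m2P_H+R^{-1}P_V$. Therefore $\det G_b\geq C^{-1}R^{-1/3}>1$ there, if $R_*$ is small.

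\underline{Step 2.} We claim that $u\geq b$ on $\{s\geq0,\ r\leq R\}$. For $r=R$ this follows from $(*_{R,c})$. For $r=0$ it is clear. For $s=0$ we have $\chi_c=0$, and it follows from Lemma \ref{L:monotone}. At a local minimum of $u-b$ at any other point we would have $G_u\geq G_b$, contrary to $\det G_u\leq1$.

\underline{Step 3.} Setting $r=R/2$ we get
$$u(x,R/2)-\bar u(x)\geq\big(\chi_c(x)-C_1R^{1/6}\big)\sqrt{R/2}.$$
Let $c'=c+(C_1R^{1/6})^{1/4}$, and suppose $c'\leq2$. Where $s>c'$ we have $\chi_c-C_1R^{1/6}\geq\chi_{c'}$. Where $s\leq c'$ we have $\chi_{c'}=0$, and we use Lemma \ref{L:monotone}. So $(*_{R,c})$ implies $(*_{R/2,c'})$.

\underline{Step 4.} Decrease $R_*$ so that $\sum_{j\geq0}(C_1(2^{-j}R_*)^{1/6})^{1/4}\leq1/2$. Then $(*_{R,3/2})$ implies $(*_{R_j,2})$ for $R_j=2^{-j}R$ and all $j$. At a maximum point $x$ of $s$ we have $\chi_2(x)>0$ by (\ref{E:s}). Hence $(u(x,R_j)-u(x,0))/R_j\to\infty$. This is impossible for a $C^2$-function.\qed

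\section{Proof of Theorem \ref{T:nonexistence}.}
\begin{paragraphlist}
\item We use the following theorem of Savin (\cite{savin}, Theorem 1.1).

\begin{theorem}\label{T:savin}
Let $\mathcal G(S,\mathbf p,x)$ be non-decreasing in the symmetric matrix $S$, and let $\mathcal G(0,0,x)=0$ for $x$ in the unit ball $B_1$. Suppose that for $|S|,|\mathbf p|\leq\sigma$ the function $\mathcal G$ is uniformly elliptic and of class $C^2$. Then there is $\sigma'>0$ such that every solution of $\mathcal G(D^2e,De,x)=0$ in $B_1$ with $|e|\leq\sigma'$ satisfies $\|e\|_{C^{2,\alpha}(B_{1/2})}\leq\sigma$. The number $\sigma'$ depends only on $\sigma$, $\alpha$, the dimension, and the ellipticity and $C^2$-bounds in that region.
\end{theorem}

\item Consider the sets
$$\Omega=\{s>-6,\ r<2r_1\},\qquad\Omega'=\{s\geq-3,\ r\leq r_1\}.$$
By Lemma \ref{L:extend} we may regard them as subsets of $M$. Fix $\eta\in C^\infty_c(\Omega)$ which equals $1$ on an open neighborhood $O$ of $\Omega'$. Put $Z=(\operatorname{supp}\eta)\setminus O$; this is a compact subset of $\Omega\setminus\Omega'$.

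The parameter $\delta<r_1^2$ will be fixed, sufficiently small. Constants denoted by $C$ or $C_2$ below depend neither on $\delta$ nor on $\eps$.

\medskip
\underline{Step 1. An auxiliary Dirichlet problem.}
Let $\omega$ be a smooth radial function with $0\leq\omega\leq1$, equal to $1$ on $\{s\geq-1,\ r\leq\delta/2\}$ and supported in $\{s>-2,\ r<\delta\}$. Put
$$F=(1-\omega)\det G_w+\omega\,\delta/2 .$$
This function is smooth and positive on $\bar\Omega$, and it is radial by Lemma \ref{L:radial}. By Lemma \ref{L:w}, $F\leq\det G_w$ for $r>0$. Equality holds for $r\geq\delta$ and outside $\Omega'$.

Let $U_\eps\in C^2(\Omega)\cap C(\bar\Omega)$ be the solution of
$$\cf_\eps(G_{U_\eps})=F^{1/n}\ \mbox{ in }\Omega,\qquad U_\eps=w\ \mbox{ on }\pt\Omega .$$
This is a uniformly elliptic Bellman equation with smooth coefficients and no zero order term. By (\ref{E:s}) the number $-6$ is a regular value of $s$, so $\Omega$ satisfies the exterior sphere condition. The existence of $U_\eps$ is therefore standard: see \cite{GT}, Theorem 17.18, for Euclidean domains; on a manifold one applies Perron's method with coordinate balls.

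\medskip
\underline{Step 2. $U_\eps$ is radial.}
Put $U^\sharp(x,t)=\max_{S(x,t)}U_\eps$. This radial function is continuous, and it coincides with $U_\eps$ on $N$ and on $\pt\Omega$. On $\Omega\setminus N$ it is locally a supremum of uniformly $C^2$ functions of $(x,t)$. So it is locally semiconvex there, and hence twice differentiable almost everywhere.

Suppose $U^\sharp$ is twice differentiable at $(x,t)$. At a point of $S(x,t)$ where the maximum is attained, $U^\sharp-U_\eps$ has a minimum, so $G_{U^\sharp}\geq G_{U_\eps}$. By Lemmas \ref{L:radial} and \ref{L:F}(i), and since $F$ is radial,
\begin{equation}\label{E:sharp}
\cf_\eps(G_{U^\sharp})\geq F^{1/n}\quad\mbox{on the whole of }S(x,t).
\end{equation}

If $U^\sharp\neq U_\eps$, then for small $\nu>0$ the function $U^\sharp-U_\eps-\nu/r$ has a positive maximum in $\Omega\setminus N$. By Jensen's lemma (\cite{CIL}, Lemma A.3) there are points of twice differentiability, tending to the maximum point, at which its Hessian is at most $o(1)g$. By (\ref{E:powers}) we eventually have $G_{U^\sharp}<G_{U_\eps}$ at these points. This contradicts (\ref{E:sharp}).

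\medskip
\underline{Step 3. Bounds for $U_\eps$.}
We claim that for $\eps$ small, depending on $\delta$,
\begin{equation}\label{E:bounds}
w\leq U_\eps\leq w+C\sqrt\delta\ \mbox{ in }\Omega,\qquad U_\eps\leq w+\frac{C\delta^{3/2}}{r}\ \mbox{ for }r\geq\delta .
\end{equation}

Suppose that $U_\eps-w+\nu/r$, with $\nu>0$, has a negative minimum. It is attained in $\Omega\setminus N$, and there $G_{U_\eps}>G_w$. Hence $\cf_\eps(G_{U_\eps})>(\det G_w)^{1/n}\geq F^{1/n}$, which is false. Letting $\nu\to0$ gives the lower bound.

For the upper bounds define a continuous radial function
$$T(x,r)=\begin{cases}w(x,r)+C_2\delta^{3/2}/r,&r\geq\delta,\\ w(x,\delta)+C_2\sqrt\delta+\delta^2-r^2,&r\leq\delta.\end{cases}$$
Since $\pt_rw(x,\delta)\leq C\delta^{-1/2}$, we can choose $C_2$ so that $\pt_rT(x,\delta+0)<\pt_rT(x,\delta-0)$. Then $U_\eps-T$ has no local maximum on $\{r=\delta\}$.

For $r>\delta$ we have $G_T<G_w$ by (\ref{E:powers}). For small $\eps$, Lemma \ref{L:F}(ii) then gives $\cf_\eps(G_T)<\cf_\eps(G_w)=F^{1/n}$.

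For $r<\delta$ the form $G_T$ is bounded, and $G_T\leq-g$ on $V$ by (\ref{E:powers}). For small $\eps$, Lemma \ref{L:F}(iii) gives $\cf_\eps(G_T)<0$.

So $U_\eps-T$ has no local maximum in $\Omega$. Since $T\geq w$, we get $U_\eps\leq T$, and (\ref{E:bounds}) follows.

\medskip
\underline{Step 4. The right hand side.}
In $\Omega\setminus\Omega'$ the difference $e=U_\eps-w$ solves
$$\cf_\eps(G_w+\Hess e)=(\det G_w)^{1/n}.$$
Near $Z$, the form $G_w$ is bounded below by Lemma \ref{L:w} and is bounded in every $C^k$, uniformly in $\delta$. So for small $\eps$ the left hand side equals $\det(G_w+\Hess e)^{1/n}$ on a neighborhood of the zero jet which is independent of $\eps$ and $\delta$.

Theorem \ref{T:savin} and (\ref{E:bounds}) now show that $e$ is as small as we wish in $C^{2,\alpha}$ near $Z$, provided $\delta$ is small. By the Schauder estimates, $e$ is also bounded near $Z$ in every $C^k$, uniformly in $\eps$. Define
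$$\Phi_\eps=\tilde w+\eta\,(U_\eps-w)\in C^2(M),\qquad F_\eps=\cf_\eps(G_{\Phi_\eps})^n .$$

On $O$ we have $\Phi_\eps=U_\eps$ and $F_\eps=F$. Near $M\setminus O$, for fixed small $\delta$, the forms $G_{\Phi_\eps}$ are uniformly positive and bounded in every $C^k$, and $F_\eps=\det G_{\Phi_\eps}$ for small $\eps$. Hence the functions $\log F_\eps$ are bounded in $C^\infty(M)$. Along a sequence $\eps\to0$ they converge to a function $f\in C^\infty(M)$. We show that this $f$ has the required property.

\medskip
\underline{Step 5. A solution would be radial on $\Omega'$.}
Suppose that $\det G_\phi=Ae^f$ with $\phi\in C^2(M)$ and $A>0$. By Proposition \ref{P:EK} and Lemma \ref{L:open} there are solutions of $\det G_{\phi_\eps}=A_\eps F_\eps$ with $\phi_\eps\to\phi$ in $C^2$ and $A_\eps\to A$. For small $\eps$, Lemma \ref{L:F}(ii) gives
$$\cf_\eps(G_{\phi_\eps})=A_\eps^{1/n}\,\cf_\eps(G_{\Phi_\eps}).$$
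By Lemma \ref{L:unique}, $A_\eps=1$ and $\Phi_\eps-\phi_\eps$ is constant. These constants are bounded by (\ref{E:bounds}). So a subsequence of the $U_\eps$ converges in $C^2(\Omega')$ to a function $u=\phi+\mathrm{const}$. This function is radial, satisfies (\ref{E:bounds}) on $\Omega'$, and has $G_u>0$ and $\det G_u=F$.

\medskip
\underline{Step 6. The contradiction.}
Let $x\in\pt D$, so that $\chi(x)=0$. Lemma \ref{L:monotone} and (\ref{E:bounds}), used at $r=\sqrt\delta$, give
$$\bar u(x)\leq u(x,\sqrt\delta)+\delta\leq u_0(x)+C\delta .$$
In $D$ we have $\Delta_N\bar u>-d=\Delta_Nu_0$. By the maximum principle $\bar u\leq u_0+C\delta$ on $\bar D$. In particular $0\leq\bar u\leq B$ on $\bar D$, with $B$ independent of $\delta$.

Put $R=\delta/2$. From $u\geq w$ we obtain
$$u(x,R)-\bar u(x)\geq\chi_1(x)\sqrt R-C\delta\quad\mbox{for }x\in\bar D .$$
Where $s>3/2$ we have $\chi_1\geq\chi_{3/2}+\frac1{16}$, and $C\delta\leq\frac1{16}\sqrt R$ for small $\delta$. Where $s\leq3/2$ we use Lemma \ref{L:monotone}. Thus $(*_{R,3/2})$ holds.

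Finally $\det G_u=\delta/2\leq1$ on $\{s\geq0,\ r\leq R\}$. For $\delta\leq2R_*$ this contradicts Proposition \ref{P:obstruction}. All the smallness conditions on $\delta$ depend only on the fixed geometric data, so $\delta$ can be chosen before $f$. The theorem is proved.\qed
\end{paragraphlist}

\end{document}
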